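\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\bR}{\mathbf R}
\newcommand{\bY}{\mathbf Y}
\newcommand{\by}{\mathbf y}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Limiting spectra of sample correlation matrices]{All limiting spectral distributions of sample correlation matrices with iid entries, and the density of the $\alpha$-heavy Mar\v cenko--Pastur law}
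\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bR_n$ be the sample correlation matrix of a $p\times n$ array of iid copies of $\xi$, where $p/n\to\gamma\in(0,\infty)$. Heiny and Yao proved that for symmetric $\xi$ with a regularly varying tail of index $\alpha\in(0,2)$, the spectral distribution of $\bR_n$ converges in probability to a law $H_{\alpha,\gamma}$ defined by its moments. We show, with no symmetry, tail balance or moment assumption, that a limit exists if and only if $\xi$ satisfies a regular variation condition of some index $\alpha\in[0,2]$. The convergence is then almost sure, and the Stieltjes transform of the limit is given by one explicit scalar equation. For $0<\alpha<2$ we deduce that $H_{\alpha,\gamma}$ consists of the mass $(1-1/\gamma)_+$ at zero and a strictly positive $C^\infty$ density on $(0,\infty)$. This density is real analytic except at the integers, and it fails to be analytic at each of them.
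\end{abstract}

\subjclass[2020]{Primary 60B20; secondary 60F05, 60G70}
\keywords{Sample correlation matrix, limiting spectral distribution, infinite variance, regular variation, absolute continuity}
\maketitle

\section{Introduction}

Let $\xi$ be a non-degenerate real random variable, and let $(X_{ij})$ be a $p\times n$ matrix of independent copies of $\xi$ with rows $\bx_1',\dots,\bx_p'$. With $|\cdot|$ the Euclidean norm and $0/0=0$, put
\[
\by_i=\bx_i/|\bx_i|,\qquad \bY=(Y_{ij})=(\by_1,\dots,\by_p)',\qquad \bR=\bR_n=\bY\bY'.
\]
Then $\bR$ is the sample correlation matrix. If the sample mean is first subtracted from each row, the same construction gives $\by_i^\circ$, $\bY^\circ$ and Pearson's matrix $\bR^\circ$. We write $F_{\mathbf A}$ for the empirical spectral distribution (ESD) of a matrix $\mathbf A$ and work in the regime
\begin{equation}\label{Cg}
p=p_n,\qquad p/n\to\gamma\in(0,\infty),\qquad n\to\infty.\tag{$C_\gamma$}
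\end{equation}

For centered $\xi$ with finite variance, Jiang \cite{J} proved that $F_\bR$ tends to the Mar\v cenko--Pastur (MP) law. Bai and Zhou \cite{BZ} extended this to the domain of attraction of the normal law. Heiny and Mikosch \cite{HM} identified the role of the condition $n\E[Y_{11}^4]\to0$, and \cite{DH,DY} characterize convergence to the MP law through quadratic forms in $\by_1$.

Heavier tails give other limits. Heiny and Yao \cite{HY} showed that if $\xi$ is symmetric and regularly varying with index $\alpha\in(0,2)$, then $F_\bR$ converges weakly in probability to the \emph{$\alpha$-heavy MP law} $H_{\alpha,\gamma}$, whose moments they express as sums over graphs. They expected symmetry to be unnecessary. Their simulations also suggested that $H_{\alpha,\gamma}$ might be a mixture of an absolutely continuous law and a law on the integers.

Two recent papers take up these questions. Dong, Heiny and Yao \cite{DHY} represent the Stieltjes transform implicitly, through weak limit points of the diagonal resolvent entries. They prove that $H_{\alpha,\gamma}$ has no atoms except possibly at the origin, and they treat the boundary case $\alpha=0$. Heiny and Louvaris \cite{HL} study the square matrix $\bY$ by local weak convergence. For $p=n$ they obtain the limit in probability with a tail balance condition in place of symmetry.

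\subsection*{About this paper}
Theorem~\ref{thm1} gives a necessary and sufficient condition on $\xi$ for the existence of a limiting spectral distribution, and it lists all limits. Theorem~\ref{thm2} describes them by one scalar equation. Theorem~\ref{thm3} proves absolute continuity and determines the mass at zero, the support and the exact set where the density is analytic. The simulated peaks at the integers do reflect a feature of the limit: the density is smooth there, but not analytic.

Several ideas are borrowed. Closing the resolvent equations with a fractional moment comes from the theory of L\'evy matrices \cite{BAG,BDG,BG}, and such moments appear for self-normalized quadratic forms in \cite{DHY}. The row replacement in Section~\ref{sec3} is Lindeberg's method; see \cite{C}. The use of self-maps of a domain to study a fixed point equation is familiar from free probability \cite{BB}.

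Section~\ref{sec2} states the results. Sections~\ref{sec3}--\ref{sec5} prove Theorem~\ref{thm1} and Theorem~\ref{thm2}(1). Section~\ref{sec6} proves Theorem~\ref{thm2}(2) and Theorem~\ref{thm3}.

\section{Main results}\label{sec2}

\subsection{The family of limiting distributions}
For $0\le\alpha<2$, write $\xi\in\cD(\alpha)$ if $\P(|\xi|>x)=x^{-\alpha}\ell(x)$ with $\ell$ slowly varying at infinity. Write $\xi\in\cD(2)$ if $\E[\xi^2 1_{\{|\xi|\le x\}}]$ is slowly varying; this includes finite variance. Throughout,
\[
\beta=\alpha/2,\qquad \psi(t)=1-\E[e^{-t\xi^2}].
\]
By \cite[Corollary 8.1.7]{BGT}, $\xi\in\cD(\alpha)$ if and only if $\psi$ is regularly varying at $0$ with index $\beta$.

We extend the family of \cite{HY} to the boundary. Let $H_{2,\gamma}$ be the MP law, and let $H_{0,\gamma}=(1-1/\gamma)\delta_0+\gamma^{-1}\mathrm{Poisson}(\gamma)$.

\begin{theorem}\label{thm1}
Assume \eqref{Cg}. If $\E[\xi^2]<\infty$, assume also $\E[\xi]=0$. The following are equivalent.
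\begin{enumerate}
\item[(a)] $\xi\in\cD(\alpha)$ for some $\alpha\in[0,2]$.
\item[(b)] $F_{\bR_n}$ converges weakly almost surely.
\item[(c)] $\E[F_{\bR_n}]$ converges weakly.
\end{enumerate}
If $\xi\in\cD(\alpha)$, the limit is $H_{\alpha,\gamma}$. The same statements hold for $\bR_n^\circ$, with no condition on the mean.
\end{theorem}

Convergence in probability lies between (b) and (c), so it is equivalent to them. For example, if $\P(\xi=2^k)=2^{-k}$ for $k\ge1$, there is no limiting spectral distribution.

\subsection{An equation for the Stieltjes transform}
Let $M$ be Kummer's function and $(a)_k=a(a+1)\cdots(a+k-1)$. Define
\begin{equation}\label{phi}
\varphi(u)=u\,M(1-\beta,2,-u)=\sum_{k\ge1}(-1)^{k-1}b_k\frac{u^k}{k!},\qquad b_k=\frac{(1-\beta)_{k-1}}{(k-1)!}.
\end{equation}
Thus $\varphi(u)=1-e^{-u}$ for $\beta=0$ and $\varphi(u)=u$ for $\beta=1$. For $0<\beta<1$, the beta integral gives
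\begin{equation}\label{levy}
\varphi(u)=c_\beta\int_0^1(1-e^{-uv})\,v^{-\beta-1}(1-v)^{\beta-1}\,dv,\qquad c_\beta=\frac{\sin\pi\beta}{\pi}.
\end{equation}
In all cases there is a subordinator $(L_\theta)_{\theta\ge0}$ with $\E[e^{-uL_\theta}]=e^{-\theta\varphi(u)}$. We describe $H_{\alpha,\gamma}$ through the companion law $\underline H=(1-\gamma)\delta_0+\gamma H_{\alpha,\gamma}$ and its Stieltjes transform $g(z)=\int(x-z)^{-1}\underline H(dx)$.

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(1)] Let $\alpha\in[0,2]$ and $z<0$. The equation
\begin{equation}\label{eq}
\theta\Big(1+\beta\int_0^\infty e^{zu-\theta\varphi(u)}\,\frac{\varphi(u)}{u}\,du\Big)=\gamma
\end{equation}
has a unique solution $\theta(z)>0$, and
\begin{equation}\label{g}
g(z)=\int_0^\infty e^{zu-\theta(z)\varphi(u)}\,du=\E\Big[\frac1{L_{\theta(z)}-z}\Big].
\end{equation}
\item[(2)] Let $\alpha\in(0,2)$ and $z\in\C^+\cup(0,\infty)$, and take the integrals along $[0,i\infty)$. Then \eqref{eq} has a unique solution $\theta(z)$ with $-\beta\pi<\arg\theta<0$. The integral in \eqref{g} equals $g(z)$ on $\C^+$ and extends it continuously to $(0,\infty)$.
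\end{enumerate}
\end{theorem}

\subsection{The density of the $\alpha$-heavy MP law}

\begin{theorem}\label{thm3}
Let $\alpha\in(0,2)$ and $\gamma>0$. Then $H_{\alpha,\gamma}(dx)=(1-1/\gamma)_+\,\delta_0(dx)+h(x)\,dx$, where
\[
h(x)=\frac1{\pi\gamma}\Re\int_0^\infty e^{ixs-\theta(x)\varphi(is)}\,ds,\qquad x>0.
\]
\begin{enumerate}
\item[(1)] The density $h$ is strictly positive and $C^\infty$ on $(0,\infty)$. In particular, $H_{\alpha,\gamma}$ has support $[0,\infty)$.
\item[(2)] It is real analytic at $x>0$ if and only if $x$ is not an integer.
\end{enumerate}
\end{theorem}

\begin{remark}
Unlike the MP law, $H_{\alpha,\gamma}$ has no gap at the origin, even for $\gamma\ne1$. We do not determine the asymptotics of $h$ at $0$ or at $\infty$.
\end{remark}

\section{Reduction to symmetric entries}\label{sec3}

\subsection*{Outline of the proof of Theorem~\ref{thm1}}
We first show that attaching random signs to the entries does not affect the ESD in the limit, whatever the tail of $\xi$. For symmetric $\xi\in\cD(\alpha)$, we then show that a diagonal resolvent entry converges in law to $(L_\theta-z)^{-1}$. The parameter $\theta$ depends on the other diagonal entries only through one fractional moment, which gives \eqref{eq}. For the converse, we recover the regular variation of $\psi$ from the fourth spectral moment.

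\subsection{Concentration}
Fix $\lambda=-z>0$ and set $G=(\bY'\bY+\lambda)^{-1}$ and $g_n=n^{-1}\tr G$. Constants may depend on $\lambda$ and $\gamma$. We have $F_{\bY'\bY}=(1-p/n)\delta_0+(p/n)F_\bR$, and these measures have bounded first moments. So weak convergence of the ESDs is equivalent to convergence of $g_n$ for all rational $\lambda>0$.

If $\mathbf M$ is positive semidefinite and $Q=(\mathbf M+\lambda)^{-1}$, then
\begin{equation}\label{SM}
Q-(\mathbf M+\bu\bu'+\lambda)^{-1}=\frac{Q\bu\bu'Q}{1+\bu'Q\bu}\quad\text{is positive semidefinite with trace at most }1/\lambda.
\end{equation}
Hence, for $1$-Lipschitz $f$, changing one row of $\bY$ changes $n^{-1}\sum_jf(G_{jj})$ by at most $2/(n\lambda)$. The rows are independent and the columns are exchangeable. The bounded differences inequality and the Borel--Cantelli lemma therefore give
\begin{equation}\label{conc}
\frac1n\sum_{j=1}^nf(G_{jj})-\E[f(G_{11})]\to0\quad\text{a.s.}
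\end{equation}
The same holds for $\bY^\circ$. Exchangeability and $|\by_1|\le1$ also give
\begin{equation}\label{mom}
\E[Y_{11}^{2k_1}\cdots Y_{1d}^{2k_d}]\le\frac1{n(n-1)\cdots(n-d+1)},\qquad k_1,\dots,k_d\ge1.
\end{equation}

\subsection{Attaching random signs}
Let $\varepsilon_{ij}$ be independent uniform signs, independent of the data. Let $\widetilde\bY=(\varepsilon_{ij}Y_{ij})$, with rows $\widetilde\by_i'$. This is the matrix $\bY$ for the symmetric entries $\varepsilon_{ij}X_{ij}$, which have the same function $\psi$.

\begin{lemma}\label{offd}
Assume that $\E[\xi^2]=\infty$ or $\E[\xi]=0$. For $\bu\in\{\by_1,\by_1^\circ,\widetilde\by_1\}$,
\[
\sup_{\mathbf A}\E\Big|\bu'\mathbf A\bu-\sum_jA_{jj}Y_{1j}^2\Big|\to0,
\]
where the supremum is over deterministic symmetric matrices with $\|\mathbf A\|\le1$.
\end{lemma}

\begin{proof}
For $\widetilde\by_1$ the second moment of the difference is at most $2/(n-1)$, by \eqref{mom}.

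For the other two vectors, put $m=\one'\by_1/\sqrt n\in[-1,1]$. We claim that $m\to0$ in probability. In the centered case with finite variance this is the law of large numbers. If $\E[\xi^2]=\infty$, then $|\bx_1|^2/n\to\infty$ in probability, and the Cauchy--Schwarz inequality gives, for every $K$,
\[
|m|\le K\sqrt n/|\bx_1|+\big(n^{-1}\#\{j:|X_{1j}|>K\}\big)^{1/2}.
\]
Letting $n\to\infty$ and then $K\to\infty$ proves the claim.

The vector $\bc=\by_1-m\one/\sqrt n$ lies within distance $|m|$ of both $\by_1$ and $\by_1^\circ$. It thus suffices to bound $\E[(\bc'\mathbf A_0\bc)^2]$, where $\mathbf A_0$ is the off-diagonal part of $\mathbf A$. The coordinates of $\bc$ are exchangeable, $|\bc|\le1$ and $\sum_jc_j=0$. Write $e_4=\E[c_1^4]$, $e_{31}=\E[c_1^3c_2]$, and so on. Then $e_4\le1/n$, $e_{22}=O(n^{-2})$ and
\[
e_4+(n-1)e_{31}=0,\qquad e_{31}+e_{22}+(n-2)e_{211}=0,\qquad 3e_{211}+(n-3)e_{1111}=0.
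\]
So $e_{211}=O(n^{-3})$ and $e_{1111}=O(n^{-4})$. Finally,
\[
\E[(\bc'\mathbf A_0\bc)^2]=2e_{22}s_2+4e_{211}s_3+e_{1111}s_4=O(1/n),
\]
because $s_2=\tr\mathbf A_0^2\le n$, $s_3=|\mathbf A_0\one|^2-s_2=O(n)$ and $s_4=(\one'\mathbf A_0\one)^2-2s_2-4s_3=O(n^2)$.
\end{proof}

\begin{proposition}\label{sym}
Under the assumption of Lemma~\ref{offd}, the values of $\E[g_n]$ for $\bY$, $\bY^\circ$ and $\widetilde\bY$ differ by $o(1)$.
\end{proposition}

\begin{proof}
Replace the rows one at a time. By \eqref{SM}, a row $\bu$ contributes $-\bu'Q^2\bu/(1+\bu'Q\bu)$ to the trace, where $Q$ is built from the other rows and is independent of $\bu$. The function $a/(1+b)$ is Lipschitz on $[0,\lambda^{-2}]\times[0,\infty)$. Apply Lemma~\ref{offd} to $\lambda Q$ and $\lambda^2Q^2$. Each replacement changes the expected trace by $o(1)$, uniformly, and there are $p=O(n)$ of them.
\end{proof}

If the variance is finite, centering $\xi$ does not change $\bR^\circ$. By \eqref{conc} and Proposition~\ref{sym}, it is therefore enough to prove Theorem~\ref{thm1} for $\bR$ with symmetric $\xi$. \emph{From now on $\xi$ is symmetric.}

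\section{Calculation of the resolvent}\label{sec4}

\subsection{The scalar equation}
Comparing coefficients in \eqref{phi} gives $\beta\varphi(u)/u=\varphi'(u)+\varphi''(u)$. Termwise integration for large $a$, followed by analytic continuation, gives
\begin{equation}\label{binom}
(1+1/a)^\beta=1+\beta\int_0^\infty e^{-au}\,\frac{\varphi(u)}u\,du,\qquad\Re a>0.
\end{equation}
Hence, with $z=-\lambda$, equation \eqref{eq} reads
\begin{equation}\label{eqL}
\theta\,\E\big[(1+(\lambda+L_\theta)^{-1})^\beta\big]=\gamma.
\end{equation}

\begin{lemma}\label{uniq}
For every $\lambda>0$, equation \eqref{eqL} has exactly one positive solution, and it lies in $(0,\gamma]$.
\end{lemma}

\begin{proof}
Insert $\beta\varphi/u=\varphi'+\varphi''$ in \eqref{eq} and integrate the first term by parts. The left-hand side becomes
\begin{equation}\label{mono}
1-\E\Big[\frac{\lambda}{\lambda+L_\theta}\Big]+\theta\Big(1+\int_0^\infty\varphi''(u)e^{-\lambda u-\theta\varphi(u)}\,du\Big).
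\end{equation}
Since $\varphi''\le0$ and $\int_0^\infty|\varphi''|\le\varphi'(0)=1$, the last bracket lies in $[0,1]$ and is nondecreasing in $\theta$. So \eqref{mono} is continuous and strictly increasing. It vanishes at $\theta=0$, and by \eqref{eqL} it is at least $\theta$.
\end{proof}

\subsection{Self-normalized moments}
For $d=(d_2,\dots,d_n)\in[0,1/\lambda]^{n-1}$ put
\[
\zeta(d)=\frac{Y_{11}^2}{1+\sum_{j\ge2}d_jY_{1j}^2}=\frac{X_{11}^2}{X_{11}^2+\sum_{j\ge2}(1+d_j)X_{1j}^2},\qquad w(d)=\frac1{n-1}\sum_{j\ge2}(1+d_j)^\beta.
\]
For $d=0$ and $0<\alpha<2$, the moments computed in the next proof are the known ones used in \cite{HY}.

\begin{lemma}\label{weights}
Let $\xi\in\cD(\alpha)$ with $\alpha\in[0,2]$. Uniformly in $d$ and in bounded $u\ge0$,
\[
n\,\E[\zeta(d)e^{-u\zeta(d)}]=\varphi'(u)/w(d)+o(1).
\]
\end{lemma}

\begin{proof}
Since $n\E[\zeta(d)^k]\le1$, by \eqref{phi} it suffices to prove $n\E[\zeta(d)^k]=b_k/w(d)+o(1)$ for each $k\ge1$. The gamma integral gives
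\begin{equation}\label{rep}
\E[\zeta(d)^k]=\int_0^\infty\Pi(t)\,dU_k(t),\qquad \Pi(t)=\prod_{j\ge2}\big(1-\psi((1+d_j)t)\big),
\end{equation}
where
\[
U_k(t)=\frac1{(k-1)!}\int_0^ts^{k-1}\E[\xi^{2k}e^{-s\xi^2}]\,ds=\sum_{l=0}^{k-1}\frac{(-t)^l\psi^{(l)}(t)}{l!},\qquad 0\le U_k\le\psi.
\]
The functions $s\mapsto\psi(ts)/\psi(t)$ are holomorphic on $\Re s>0$ and bounded by $C(1+|s|)$. As $t\downarrow0$ they tend to $s^\beta$ for $s>0$. By Vitali's theorem they converge locally uniformly, with all derivatives. Therefore
\[
U_k(t)/\psi(t)\to\sum_{l=0}^{k-1}(-1)^l\binom\beta l=b_k,\qquad t\downarrow0.
\]

Let $\tau\in(0,\infty]$ satisfy $\P(\tau>t)=\Pi(t)$, so that $\E[\zeta(d)^k]=\E[U_k(\tau)]$. Evaluating $\Pi$ at $\psi^{-1}(r/n)$ shows that, for fixed $r>0$,
\[
\P(n\psi(\tau)>r)=e^{-rw(d)}+o(1)
\]
uniformly in $d$. This probability is also at most $e^{-r/2}$ for all $r$ and $n\ge2$. Hence $n\psi(\tau)$ is uniformly integrable, its mean is $1/w(d)+o(1)$, and $\tau\to0$ in probability. It follows that $n\E[U_k(\tau)]=b_k/w(d)+o(1)$.
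\end{proof}

\subsection{The law of a diagonal entry}

\begin{proposition}\label{cav}
Let $\xi\in\cD(\alpha)$ with $\alpha\in[0,2]$, and let $\theta$ solve \eqref{eqL}. Then $G_{11}$ converges in distribution to $(\lambda+L_\theta)^{-1}$.
\end{proposition}

\begin{proof}
Write $\bY=(\bv,\mathbf Z)$, where $\bv$ is the first column, and let $\bz_i'$ be the rows of $\mathbf Z$. Let $Q=(\mathbf Z'\mathbf Z+\lambda)^{-1}$. Let $Q^i$ and $Q^{ik}$ be the same matrix with row $i$, respectively rows $i$ and $k$, removed from $\mathbf Z$.

\emph{Step 1: removal of off-diagonal terms.} Schur's formula gives
\[
1/G_{11}=\lambda+\bv'\mathbf B\bv,\qquad \mathbf B=(\mathbf I+\mathbf Z\mathbf Z'/\lambda)^{-1},\qquad B_{ii}=(1+\bz_i'Q^i\bz_i)^{-1}.
\]
The $\{i,k\}$ block of $\mathbf B$ is the inverse of $\mathbf I_2+(\bz_a'Q^{ik}\bz_b)_{a,b\in\{i,k\}}$, whose determinant is at least $1$. Thus $|B_{ik}|\le|\bz_i'Q^{ik}\bz_k|$. By symmetry of the entries and \eqref{mom},
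\[
\E\Big[\Big(\sum_{i\ne k}v_iv_kB_{ik}\Big)^2\Big]\le2\sum_{i\ne k}\E\big[v_i^2v_k^2(\bz_i'Q^{ik}\bz_k)^2\big]\le\frac{2p^2\,n\lambda^{-2}}{n^2(n-1)^2}=O(1/n).
\]
Put $q_i=\sum_jZ_{ij}^2Q^i_{jj}$. In the same way, $\E[v_i^2(\bz_i'Q^i\bz_i-q_i)^2]=O(n^{-2})$. The Cauchy--Schwarz inequality then gives $\E[v_i^2|\bz_i'Q^i\bz_i-q_i|]=O(n^{-3/2})$. Consequently
\begin{equation}\label{Lam}
1/G_{11}=\lambda+\Lambda+o_\P(1),\qquad\Lambda=\sum_{i=1}^p\zeta_i,\qquad\zeta_i=\frac{v_i^2}{1+q_i}.
\end{equation}

\emph{Step 2: decoupling of one row.} The variable
\[
\Lambda^1=\sum_{k\ge2}\frac{v_k^2}{1+\sum_jZ_{kj}^2Q^{1k}_{jj}}
\]
is independent of $\by_1$. For $k\ge2$, row $k$ is independent of $(\by_1,Q^k,Q^{1k})$. So \eqref{SM} and \eqref{mom} yield
\[
\E\big[\,|\Lambda-\zeta_1-\Lambda^1|\ \big|\ \by_1\big]\le\frac p{\lambda n(n-1)}=O(1/n).
\]
In particular $\E|\Lambda-\Lambda^1|=O(1/n)$. Let $f_n(u)=\E[e^{-u\Lambda}]$, and let $d$ be the diagonal of $Q^1$. Use $\zeta_1\le v_1^2$, condition on rows $2,\dots,p$, and apply Lemma~\ref{weights}. Uniformly for bounded $u\ge0$,
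\begin{equation}\label{ode}
f_n'(u)=-p\,\E\big[\zeta_1e^{-u\zeta_1}e^{-u\Lambda^1}\big]+o(1)=-\gamma\varphi'(u)\,\E\big[e^{-u\Lambda^1}/w(d)\big]+o(1).
\end{equation}

\emph{Step 3: closing the equation.} The matrix $G-(0\oplus Q)=G\mathbf e_1\mathbf e_1'G/G_{11}$ is positive semidefinite with trace at most $1/\lambda$. Together with \eqref{SM} and \eqref{conc}, this shows that $w(d)-w_n\to0$ in probability, where
\[
w_n=\E[(1+G_{11})^\beta]\in[1,1+1/\lambda].
\]
Take any subsequence along which $w_n\to w$, and put $\theta=\gamma/w$. Then \eqref{ode} becomes $f_n'=-\theta\varphi'f_n+o(1)$, so $f_n\to e^{-\theta\varphi}$. By \eqref{Lam}, $G_{11}$ converges in law to $(\lambda+L_\theta)^{-1}$ along the subsequence. Passing to the limit in the definition of $w_n$ shows that $\theta$ solves \eqref{eqL}. By Lemma~\ref{uniq}, the limit does not depend on the subsequence.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm1}}\label{sec5}

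\subsection{Sufficiency}
Let $\xi\in\cD(\alpha)$. By Proposition~\ref{cav} and \eqref{conc}, $g_n\to\E[(\lambda+L_\theta)^{-1}]$ almost surely. This proves (b), with a limit that depends only on $(\alpha,\gamma)$.

For $0<\alpha<2$, the limit is $H_{\alpha,\gamma}$ by \cite[Theorem 2.1]{HY}, the result recalled in the introduction. For $\alpha=0$ we have $\theta=\gamma$, and $L_\gamma$ is Poisson distributed. For $\alpha=2$ we have $g=1/(\lambda+\theta)$ and $\theta(1+g)=\gamma$, which is the MP equation. This identifies the limit and proves Theorem~\ref{thm2}(1). The implication from (b) to (c) is bounded convergence.

\subsection{Necessity}
Assume (c) and put $m_k=p^{-1}\tr\bR^k$. We first note that $\sup_n\E[m_k]<\infty$. Indeed, expand the trace over closed walks in the bipartite graph of row and column indices. A walk visiting $r$ rows and $s$ columns uses at least $r+s-1$ distinct edges. Its expectation vanishes unless every edge has even multiplicity, and it is then $O(n^{1-r-s})$ by \eqref{mom}. There are $O(p^rn^s)$ such walks. By uniform integrability, (c) therefore implies that $\E[m_4]$ converges.

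Let $P_i=\by_i\by_i'$. Then $P_i^2=P_i$ and $\E[P_i]=\kappa_n\mathbf I/n$, where $\kappa_n=\P(\bx_1\ne0)\to1$. A word $(i_1,\dots,i_4)$ with $r$ distinct letters and a non-crossing pattern has $\E[\tr P_{i_1}\cdots P_{i_4}]=n(\kappa_n/n)^r$. The only crossing pattern is $(1,2,1,2)$, for which the expectation is
\[
\E[(\by_1'\by_2)^4]=n(\E[Y_{11}^4])^2+3n(n-1)(\E[Y_{11}^2Y_{12}^2])^2.
\]
As in \cite{HM,HY}, it follows that
\[
\E[m_4]=1+6\gamma+6\gamma^2+\gamma^3+\gamma\,(n\E[Y_{11}^4])^2+o(1).
\]
Hence $n\E[Y_{11}^4]\to c$ for some $c\in[0,1]$.

That such a limit forces regular variation is known \cite{FJT,MZ}. We include a short argument that covers both endpoints. Formula \eqref{rep} holds for every $\xi$. With $d=0$ and $k=2$ it reads
\[
\E[Y_{11}^4]=\int_0^\infty e^{-(n-1)s}\,dV(s),\qquad V\big(-\log(1-\psi(t))\big)=U_2(t)=\psi(t)-t\psi'(t).
\]
The Laplace transform $\widehat V$ is monotone, so $x\widehat V(x)\to c$ as $x\to\infty$ through the reals. Karamata's Tauberian theorem \cite[Theorem 1.7.1$'$]{BGT}, which allows $c=0$, gives $V(s)/s\to c$ as $s\downarrow0$. Thus $t\psi'(t)/\psi(t)\to1-c$ as $t\downarrow0$, and $\psi$ is regularly varying with index $1-c$. This means $\xi\in\cD(2-2c)$, which is (a). \qed

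\section{Proof of Theorems~\ref{thm2}(2) and~\ref{thm3}}\label{sec6}

In this section $0<\beta<1$. The connection formula for Kummer's function and the asymptotics of Tricomi's function \cite[13.2.41 and 13.7.3]{DLMF} give
\begin{equation}\label{AB}
\varphi(u)=A(u)+e^{-u}B(u),\qquad A(u)=\frac{u^\beta(1+O(|u|^{-1}))}{\Gamma(1+\beta)},\qquad B(u)=-\frac{e^{i\pi\beta}u^{-\beta}(1+O(|u|^{-1}))}{\Gamma(1-\beta)}.
\end{equation}
Here $A$ and $B$ are holomorphic for $-\pi/2<\arg u<3\pi/2$. The estimates hold as $|u|\to\infty$, uniformly on closed subsectors.

\subsection{The mass at zero}
We have $\underline H(\{0\})=\lim_{\lambda\downarrow0}\E[\lambda/(\lambda+L_{\theta(-\lambda)})]$. Choose $\lambda\downarrow0$ along a sequence for which $\theta(-\lambda)\to\theta_0\in[0,\gamma]$. If $\theta_0>0$, the limit is $0$, because $\varphi(\infty)=\infty$ implies $L_{\theta_0/2}>0$ almost surely. If $\theta_0=0$, the limit is $1-\gamma$, because \eqref{mono} equals $\gamma$. In any case $\underline H(\{0\})\ge(1-\gamma)_+$. Therefore $\underline H(\{0\})=(1-\gamma)_+$, that is, $H_{\alpha,\gamma}(\{0\})=(1-1/\gamma)_+$.

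\subsection{A self-map of a sector}
Let $\cS=\{w\ne0:0<\arg w<\beta\pi\}$ and $\cS^*=\overline\cS\setminus\{0\}$. For $w\in\cS^*$ we write
\[
\theta=\gamma/w=re^{-i\beta\omega},\qquad r>0,\quad\omega\in[0,\pi].
\]
The next lemma gives a probabilistic meaning to these complex values of $\theta$.

\begin{lemma}\label{poisson}
Let $(\tau_j)$ be a Poisson process on $(0,\infty)$ with intensity $rc_\beta t^{-\beta-1}dt$, and let $\Sigma=\sum_j\tau_j/(\tau_j+e^{i\omega})$. Then $\Im\Sigma\le0$ and
\[
\E[e^{-is\Sigma}]=e^{-\theta\varphi(is)},\qquad s\ge0.
\]
Moreover, $\Re(\theta\varphi(is))\ge|\theta|\rho(s)$, where $\rho>0$ on $(0,\infty)$ and $\rho(s)\ge cs^\beta$ for $s\ge1$, with $c>0$.
\end{lemma}

\begin{proof}
The series converges absolutely almost surely, since $\beta<1$. For $W>0$, the substitution $v=t/(t+W)$ in \eqref{levy} gives
\[
c_\beta\int_0^\infty\big(1-e^{-ist/(t+W)}\big)t^{-\beta-1}\,dt=W^{-\beta}\varphi(is).
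\]
Both sides are holomorphic in $W\in\C\setminus(-\infty,0]$, so the identity holds there. For $\Im W\ge0$ the exponential has modulus at most $1$. Dominated convergence thus extends the identity to $W=e^{i\pi}$, and Campbell's formula gives the first claim.

The integrand has a nonnegative real part that is not almost everywhere zero. Hence $\rho(s)=\min_{\omega\in[0,\pi]}\Re(e^{-i\beta\omega}\varphi(is))$ is positive and continuous. Its growth follows from \eqref{AB}, because $\beta|\pi/2-\omega|\le\beta\pi/2<\pi/2$.
\end{proof}

For $\Im z\ge0$ and $w\in\cS^*$ define
\[
F(z,\theta)=\int_0^{i\infty}e^{zu-\theta\varphi(u)}\,du,\qquad T_z(w)=1+\beta\int_0^{i\infty}e^{zu-\theta\varphi(u)}\,\frac{\varphi(u)}u\,du.
\]
By Lemma~\ref{poisson} these functions are jointly continuous. For $w\in\cS$ they are holomorphic in $w$ and jointly $C^\infty$ up to the real $z$-axis. Equation \eqref{eq} on the imaginary axis is $w=T_z(w)$. Rotating the contour in \eqref{binom} and applying Fubini's theorem gives
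\begin{equation}\label{prob}
F(z,\theta)=\E\big[(\Sigma-z)^{-1}\big],\qquad T_z(w)=\E\big[(1+(\Sigma-z)^{-1})^\beta\big],\qquad z\in\C^+.
\end{equation}

\begin{lemma}\label{schwarz}
Let $z\in\C^+\cup(0,\infty)$. Then $T_z(\cS^*)\subset\cS$, and $\Im F(z,\gamma/w)>0$ for $w\in\cS$. The map $T_z$ has at most one fixed point in $\cS^*$. Such a point lies in $\cS$ and satisfies $|T_z'(w)|<1$.
\end{lemma}

\begin{proof}
The sector $\cS$ is the set where the two real-linear functionals $\ell_1(w)=\Im w$ and $\ell_2(w)=-\Im(e^{-i\beta\pi}w)$ are positive. For $z\in\C^+$, the variable $(1+(\Sigma-z)^{-1})^\beta$ lies in $\cS$, and the first two claims follow from \eqref{prob}.

For $x>0$, let $z=x+i\eta$ with $\eta\downarrow0$ and apply Fatou's lemma to $\ell_1$ and $\ell_2$ in \eqref{prob}. If $0<\omega<\pi$, then $\Im\Sigma<0$ almost surely, so the limiting variable lies in $\cS$. This gives $T_x(w)\in\cS$, and in the same way $\Im F(x,\theta)>0$.

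If $\omega\in\{0,\pi\}$, then $\Sigma$ is real. The limiting variable is positive on $\{\Sigma>x\}$ and has argument $\beta\pi$ on $\{x-1<\Sigma<x\}$. Both events have positive probability. Indeed, $\Sigma$ is a Poisson sum without drift whose jump intensity has support $[0,1]$ if $\omega=0$, and $(-\infty,0]\cup[1,\infty)$ if $\omega=\pi$. So $\Sigma$ has support $[0,\infty)$ or $\R$, respectively. Again $T_x(w)\in\cS$.

Thus $T_z$ is a holomorphic self-map of $\cS$, a domain conformally equivalent to the disc. It is not an automorphism, since it extends continuously to the boundary point $1$ with $T_z(1)\in\cS$. The remaining claims follow from the Schwarz lemma.
\end{proof}

\subsection{Passage to the real axis}
Let $G(z)=(\bY'\bY-z)^{-1}$ for some $\xi\in\cD(\alpha)$. The functions $\E[(1+G_{11}(z))^\beta]$ are holomorphic and locally uniformly bounded on $\C\setminus[0,\infty)$, and they map $\C^+$ into $\cS$. By Proposition~\ref{cav} and Vitali's theorem they converge to a holomorphic function $w(z)$, equal to $\gamma/\theta(z)$ for $z<0$. This function is not constant, since $w(-\lambda)>1$ and $w(-\lambda)\to1$ as $\lambda\to\infty$. Hence $w(\C^+)\subset\cS$, and we set $\theta(z)=\gamma/w(z)$ on $\C^+$.

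By \eqref{AB}, $|\varphi(u)|\le C(1+|u|^\beta)$ for $0\le\arg u\le\pi/2$. The identity theorem therefore extends \eqref{eq} and \eqref{g} to the second quadrant. There the contour can be rotated to $[0,i\infty)$. A second use of the identity theorem gives
\begin{equation}\label{fix}
w(z)=T_z(w(z)),\qquad g(z)=F(z,\theta(z)),\qquad z\in\C^+.
\end{equation}

\begin{lemma}\label{bounded}
If $z_j\in\C^+$ and $z_j\to x>0$, then $\theta_j=\theta(z_j)$ stays away from $0$ and $\infty$.
\end{lemma}

\begin{proof}
Suppose that $|\theta_j|\to\infty$ along a subsequence. By Lemma~\ref{poisson} and dominated convergence, $T_{z_j}(\gamma/\theta_j)\to1$. This contradicts $\gamma/\theta_j\to0$.

Suppose that $\theta_j\to0$ along a subsequence. We may assume that $\arg\theta_j$ converges. With $\delta_j=|\theta_j|^{1/\beta}$, equation \eqref{fix} reads
\[
\gamma=\theta_j+\beta\int_0^\infty e^{isz_j/\delta_j}k_j(s)\,ds,\qquad k_j(s)=s^{-1}\theta_j\varphi(is/\delta_j)\,e^{-\theta_j\varphi(is/\delta_j)}.
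\]
By \eqref{AB} and Lemma~\ref{poisson}, $k_j$ converges pointwise and $|k_j(s)|\le Cs^{\beta-1}e^{-cs^\beta}$. So $k_j$ converges in $L^1$. Since $z_j/\delta_j\to\infty$ in the upper half-plane, the Riemann--Lebesgue lemma shows that the right-hand side tends to $0$. This contradicts $\gamma>0$.
\end{proof}

As $z\to x>0$, every limit point of $w(z)$ is thus a fixed point of $T_x$ in $\cS^*$. By Lemma~\ref{schwarz}, $w(z)$ converges to the unique fixed point $w(x)$, which lies in $\cS$. This proves Theorem~\ref{thm2}(2).

Since $T_x'(w(x))\ne1$, the implicit function theorem shows that $\theta$ is $C^\infty$ on $(0,\infty)$. By Stieltjes inversion, $\underline H$ has the density $\pi^{-1}\Im F(x,\theta(x))$ on $(0,\infty)$. It is smooth, and it is positive by Lemma~\ref{schwarz}. This proves Theorem~\ref{thm3} except for part (2).

\subsection{Analyticity away from the integers}
Define
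\[
\Phi(z,\theta)=\int_0^i\big(e^{zu-\theta\varphi(u)}-1\big)\frac{du}u+\int_i^{i\infty}e^{zu-\theta\varphi(u)}\frac{du}u-\frac{\theta-\gamma\log\theta}\beta.
\]
Then $\partial_z\Phi=F$ and $\partial_\theta\Phi=(w-T_z(w))/\beta$. So $\theta(z)$ is a critical point of $\Phi(z,\cdot)$, and it is non-degenerate by Lemma~\ref{schwarz}. The critical value $P(z)=\Phi(z,\theta(z))$ satisfies $P'=g$ on $\C^+$.

By \eqref{AB}, the second integral equals $\sum_{m\ge0}\Phi_m$, where
\[
\Phi_m(z,\theta)=\int_i^{i\infty}e^{(z-m)u}a_m(u,\theta)\,du,\qquad a_m(u,\theta)=\frac{(-\theta B(u))^m}{m!\,u}\,e^{-\theta A(u)}.
\]
For $|u|\ge1$ and $\pi/4\le\arg u\le3\pi/4$ we have $|a_m|\le C^{m+1}e^{C|u|^\beta}/m!$, locally uniformly in $\theta$.

Fix $x>0$. Tilt the ray of integration to $i+e^{3\pi i/4}\R_+$ if $m<x$, and to $i+e^{\pi i/4}\R_+$ if $m>x$. On the new rays, $|e^{(z-m)u}|\le Ce^{-\delta|u|}$ for all $z$ in a complex neighborhood of $x$, with $C,\delta>0$ independent of $m$. Therefore
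\begin{equation}\label{reg}
\sum_{m\ne x}\Phi_m\quad\text{extends holomorphically to a neighborhood of }(x,\theta(x)).
\end{equation}
If $x\notin\N$, then $\Phi$ itself extends. By the implicit function theorem so do $\theta$ and $g$, and $h$ is analytic at $x$.

\subsection{Non-analyticity at the integers}
Fix an integer $k\ge1$. By \eqref{reg}, only $\Phi_k$ can be singular at $z=k$. We continue it around $k$ and show that the resulting jump cannot be cancelled by the change in $\theta$.

\emph{Step 1: continuation.} Write $\theta(k)=re^{-i\beta\omega}$ with $0<\omega<\pi$, and put
\[
u=e^{i\omega}v,\qquad t=e^{i\omega}(z-k),\qquad\sigma=\theta e^{i\beta\omega}/\Gamma(1+\beta).
\]
Then $\sigma>0$ at $\theta=\theta(k)$. We use $t$ in place of $z$ as the first variable. Choose $0<\epsilon<\min(\omega,\pi-\omega)$ with $\beta(\pi/2+\epsilon)<\pi/2$. Now $\Phi_k=\int e^{tv}a(v,\theta)\,dv$ along the ray $\arg v=\pi/2-\omega$, $|v|\ge1$. By \eqref{AB}, as $|v|\to\infty$,
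\begin{equation}\label{amp}
a(v,\theta)=C_0\,\theta^kv^{-k\beta-1}e^{-\sigma v^\beta}(1+o(1)),\qquad\partial_\theta a=O(|v|^\beta)\,a,
\end{equation}
with $C_0\ne0$. These estimates are uniform for $|\arg v|\le\pi/2+\epsilon$ and $\theta$ in a small disc around $\theta(k)$. In this range $\Re(\sigma v^\beta)\ge c|v|^\beta$.

We may therefore rotate the ray to any direction $\vartheta$ with $|\vartheta|\le\pi/2+\epsilon$, joining it to its starting point along the unit circle. The rotated integral converges for $\pi/2-\vartheta\le\arg t\le3\pi/2-\vartheta$. This continues $\Phi$ holomorphically to small $t$ in the sector $-\epsilon<\arg t<2\pi+\epsilon$ on the Riemann surface of the logarithm.

By dominated convergence, $\Phi(t,\cdot)\to\Phi(0,\cdot)$ uniformly on the disc as $t\to0$ in this sector. By Rouch\'e's theorem, the non-degenerate critical point $\theta(t)$ continues holomorphically to the sector for small $|t|$, and it tends to the value $\theta(k)$. Hence $P$ continues as well.

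For $|\arg t|<\epsilon$, mark the values at $t$ by $+$ and those at $te^{2\pi i}$ by $-$. Then
\[
J(t,\theta):=\Phi^+(t,\theta)-\Phi^-(t,\theta)=\int_{\mathcal C}e^{tv}a(v,\theta)\,dv,
\]
where $\mathcal C$ runs from $\infty e^{-i(\pi/2+\epsilon)}$ through $v=1$ to $\infty e^{i(\pi/2+\epsilon)}$.

\emph{Step 2: a consequence of analyticity.} Suppose that $h$ is analytic at $k$. Then $g$, and with it $P$, extends holomorphically from $\C^+$ to a disc around $k$. So $\Phi^+(t,\theta^+)=\Phi^-(t,\theta^-)$, that is,
\[
J(t,\theta^+)=\Phi^-(t,\theta^-)-\Phi^-(t,\theta^+)=O(|\theta^+-\theta^-|^2),
\]
because $\theta^-$ is a critical point of $\Phi^-$. Also $\partial_\theta\Phi^-(t,\theta^+)=-\partial_\theta J(t,\theta^+)$. Non-degeneracy therefore gives $|\theta^+-\theta^-|\le C|\partial_\theta J(t,\theta^+)|$. Altogether,
\begin{equation}\label{contra}
|J(t,\theta^+)|\le C\,|\partial_\theta J(t,\theta^+)|^2\qquad\text{for small }t.
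\end{equation}

\emph{Step 3: the size of the jump.} Let $\sigma$ be evaluated at $\theta^+(t)$, and put
\[
v_*=(\beta\sigma/t)^{1/(1-\beta)},\qquad N=tv_*=\beta\sigma v_*^\beta.
\]
Since $\arg\sigma\to0$ as $t\to0$, the intermediate value theorem gives a point $t$ on each small circle with $\beta\arg t=\arg\sigma$. Let $t\to0$ through these points. Then $N$ is real, $N\to+\infty$, $\arg v_*\to0$ and $|v_*|^\beta\asymp N$.

Move $\mathcal C$ to the line $v=v_*(1+is)$, $s\in\R$. This is allowed by \eqref{amp}, since $\Re(tv)\le N$ between the two contours. On the line,
\[
tv-\sigma v^\beta=Nf(s),\qquad f(s)=1+is-(1+is)^\beta/\beta.
\]
We have $f(0)=1-1/\beta<0$, $f'(0)=0$ and $f''(0)=\beta-1<0$. Moreover, $\Re(1+is)^\beta$ increases strictly in $|s|$ and grows like $|s|^\beta$. Hence $\Re f(s)-f(0)\le-c\min(s^2,|s|^\beta)$. Laplace's method and \eqref{amp} now give
\[
|J(t,\theta^+)|\asymp N^{-k-1/2}e^{Nf(0)},\qquad|\partial_\theta J(t,\theta^+)|\le CN^{-k+1/2}e^{Nf(0)}.
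\]
As $f(0)<0$, this contradicts \eqref{contra}. So $h$ is not analytic at $k$, and Theorem~\ref{thm3} is proved. \qed

\end{document}
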